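\documentclass{article}
\usepackage{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\KM}[1]{\hat{\mathbb{F}}_{#1}}
\newcommand{\RKM}[1]{\widetilde{\mathbb{F}}_{#1}}
\newcommand{\Rlo}[1]{\underline{R}_{#1}}
\newcommand{\Rup}[1]{\overline{R}_{#1}}
\DeclareMathOperator{\clamp}{clamp}
\DeclareMathOperator{\Cov}{Cov}

\title{Survival Isotonic Distributional Regression\\ Is Rate Optimal without Bucketing}
\author{Claude}
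\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Survival Isotonic Distributional Regression (S-IDR) estimates stochastically ordered conditional distributions from right-censored data, with no tuning parameter. Bladt, Henzi, van den Heuvel and Ziegel proved uniform consistency for a bucketed modification. Their result requires a bucket size matched to the unknown smoothness and a censoring distribution that is H\"older continuous in the covariate. They conjectured that S-IDR itself attains the same rate. We prove this conjecture and remove the smoothness condition on the censoring. If the conditional CDFs of the outcome are $\alpha$-H\"older in the covariate, the unmodified estimator converges uniformly at the rate $(\log(n)/n)^{\alpha/(1+2\alpha)}$, for every $\alpha\in(0,1]$. This rate is minimax optimal, including the logarithm. It follows from a finite-sample bound that allows arbitrary designs, tied covariates and atoms in both distributions. We also show that smoothness on only part of the covariate domain does not suffice for consistency there. The proof rests on a persistence estimate for Kaplan--Meier estimators computed from growing, non-identically distributed samples.
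\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
A clinical risk score is meant to rank patients: a worse score should go with a lower chance of survival at every horizon. Given follow-up data, one would like to turn such a score into survival curves while assuming little beyond this ranking. For fully observed outcomes, isotonic methods do so with no bandwidth to select, and their accuracy adjusts to the smoothness of the problem. Follow-up data are usually censored, however, and the censoring may change abruptly with the score, for instance at a threshold that triggers a change of care. This paper shows that an isotonic method retains both advantages in that situation.

For uncensored data, Isotonic Distributional Regression (IDR) was developed by \citet{HZG}. \citet{MD} proved that it has uniform error of order $(\log(n)/n)^{\alpha/(1+2\alpha)}$ when the conditional cumulative distribution functions (CDFs) are $\alpha$-H\"older in a real covariate. Related uniform results for monotone functions are due to \citet{DKL} and \citet{YB}. Under right-censoring, \citet{EBM} and \citet{PRK} treat finitely many ordered groups. The kernel estimator analysed by \citet{Dab} accepts a continuous covariate, but needs a bandwidth. \citet{JZB} apply isotonic regression to pseudo-outcomes, and obtain consistency when a preliminary estimator of the outcome or censoring distribution is consistent.

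The closest work is that of \citet{BHHZ} (hereafter BHHZ), who study two censored versions of IDR. Their \emph{plain survival IDR} inserts Kaplan--Meier estimators into the min-max formula. It attains the above rate under hazard rate ordering, but can be inconsistent under the usual stochastic order. Their \emph{Survival-IDR} (S-IDR) corrects the Kaplan--Meier values by a recursive clamping. Theorem~4 of BHHZ gives the rate under stochastic order for a modification of S-IDR, in which the recursion starts from buckets of about $n(\log(n)/n)^{1/(1+2\alpha)}$ observations. Thus $\alpha$ has to be known. The censoring distribution must also be $\alpha$-H\"older in the covariate. For the unmodified estimator, which is the one they use in practice, BHHZ conjecture consistency at the same rate and identify this as their principal open problem.

We make three contributions. First, we prove the conjecture, with no regularity of the censoring distribution (Theorem~\ref{th:rate}). S-IDR therefore has the guarantee of Theorem~1 of BHHZ for the plain estimator, with stochastic order in place of hazard rate order. Second, we give a finite-sample bound for arbitrary designs (Theorem~\ref{th:finite}), in which the best window size appears separately at each covariate value. Third, we show that the rate cannot be improved, and that the H\"older condition on the outcome cannot be confined to the region where accuracy is wanted (Propositions~\ref{prop:lower} and~\ref{prop:local}).

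Section~\ref{s:prereq} recalls the model and the estimator. Section~\ref{s:warmup} reduces the analysis of the clamping recursion to a question about ordinary Kaplan--Meier estimators. Section~\ref{s:main} answers that question and states the main results, and Section~\ref{s:discussion} lists what remains open. The appendices contain the proofs.

\section{Notation and prerequisites}\label{s:prereq}
The covariate $X$ takes values in an interval $\mathbf I\subseteq\R$, and the outcome $Y\ge0$ has conditional CDFs $F_x(y)=\pr(Y\le y\mid X=x)$. With a censoring variable $C\in[0,\infty]$, put $T=\min(Y,C)$ and $\Delta=\ind{Y\le C}$. The data are $n$ independent copies $(X_i,T_i,\Delta_i)$ of $(X,T,\Delta)$. The following conditions are taken from BHHZ.

\begin{condition}[Noninformative censoring]\label{c:indep}
Given $X$, the variables $Y$ and $C$ are independent.
\end{condition}

\begin{condition}[Stochastic order]\label{c:order}
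If $x\le x'$ in $\mathbf I$, then $F_x(y)\ge F_{x'}(y)$ for every $y$.
\end{condition}

\begin{condition}[Positive probability of remaining at risk]\label{c:pos}
For some $\tau\ge0$ and $\eta\in(0,1)$, we have $\pr(T>\tau\mid X=x)\ge\eta$ for all $x\in\mathbf I$.
\end{condition}

Write $\|f\|=\sup_{0\le u\le\tau}|f(u)|$. Let $\xi_1<\dots<\xi_m$ be the distinct observed covariates, let $[r:s]=\{r,\dots,s\}$, and let $O_{r:s}=\{i:\xi_r\le X_i\le\xi_s\}$. The Kaplan--Meier estimator on a set $I$ of observations is given by
\[
1-\KM{I}(y)=\prod_{u\le y}\Big(1-\frac{\#\{i\in I:T_i=u,\ \Delta_i=1\}}{\#\{i\in I:T_i\ge u\}}\Big),
\]
where $u$ runs through the distinct times $T_i$, $i\in I$. We abbreviate $\KM{O_{r:s}}$ to $\KM{r:s}$. Let $\mathcal P_{r:s}$ be the set of partitions of $[r:s]$ into two or more non-empty intervals, and let $\clamp(x,l,u)=\min\{\max\{x,l\},u\}$.

\begin{definition}[S-IDR; BHHZ]\label{def:sidr}
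Set $\RKM{r:r}=\KM{r:r}$ and, for $r<s$,
\begin{equation}\label{eq:clamp}
\RKM{r:s}(y)=\clamp\Big(\KM{r:s}(y),\ \max_{P\in\mathcal P_{r:s}}\min_{I\in P}\RKM{I}(y),\ \min_{P\in\mathcal P_{r:s}}\max_{I\in P}\RKM{I}(y)\Big).
\end{equation}
S-IDR is $\hat F_{\xi_i}(y)=\min_{r\le i}\max_{s\ge i}\RKM{r:s}(y)$, extended to $x\in\mathbf I$ in any way that keeps $\hat F_x(y)$ non-increasing in $x$.
\end{definition}

We use two deterministic facts from BHHZ. By their Proposition~2, the lower bound in \eqref{eq:clamp} never exceeds the upper bound. Hence $\RKM{}$ has the Cauchy mean value property
\begin{equation}\label{eq:cmv}
\min_{I\in P}\RKM{I}(y)\le\RKM{r:s}(y)\le\max_{I\in P}\RKM{I}(y),\qquad P\in\mathcal P_{r:s}.
\end{equation}
By their Proposition~3(i), which applies a theorem of \citet{Qian},
\begin{equation}\label{eq:maxmin}
\hat F_{\xi_i}(y)=\max_{s\ge i}\min_{r\le i}\RKM{r:s}(y).
\end{equation}

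\section{Warm-up: Bounding S-IDR by records}\label{s:warmup}
The usual analysis of a min-max estimator uses concentration on long intervals. For S-IDR, the value on a long interval may be inherited from a very short one, where no concentration is available. Bucketing excludes short intervals. We keep them, and look for endpoints at which they do no harm.

Call $b$ a \emph{record at level $t$}, relative to a starting index $r$, if $\KM{a:b}(y)\ge t$ for all $a\in[r:b]$. Every partition of $[r:b]$ has a piece that ends at $b$. As a consequence, the recursion cannot push $\RKM{r:b}(y)$ below $t$. The highest level at which $[r:s]$ contains a record, and its mirror image, are
\[
\Rlo{r:s}(y)=\max_{r\le b\le s}\ \min_{r\le a\le b}\KM{a:b}(y),\qquad
\Rup{r:s}(y)=\min_{r\le a\le s}\ \max_{a\le b\le s}\KM{a:b}(y).
\]
Neither quantity involves clamping.

\begin{proposition}[Record bounds]\label{prop:sandwich}
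Choose an index $s(r)\ge r$ for each $r$, and an index $r(s)\le s$ for each $s$. For every data set, every $i$ and every $y\ge0$,
\[
\min_{r\le i}\Rlo{r:s(r)}(y)\le\hat F_{\xi_i}(y)\le\max_{s\ge i}\Rup{r(s):s}(y).
\]
\end{proposition}
\noindent\emph{Proof.} See Appendix~\ref{a:sandwich}.
\medskip

The windows in this bound belong to the analysis only, so they may depend on the unknown distributions. Without censoring, a record is a time at which the partial sums of $\ind{Y_i\le y}-t$ reach a running maximum. One exists as soon as the average over the window is at least $t$. With censoring there are no such partial sums, and an accurate pooled estimate does not guarantee a record.

\section{Uniform consistency of S-IDR}\label{s:main}
\subsection{A finite-sample bound}
Let $\omega_{r:s}=\max_{a,b\in[r:s]}\|F_{\xi_a}-F_{\xi_b}\|$. The central step is to show that records nevertheless exist, with the same probability bound as in the uncensored case up to constants.

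\begin{proposition}[Existence of records]\label{prop:records}
Assume Conditions~\ref{c:indep} and~\ref{c:pos}. There is a constant $K=K(\eta)$ with the following property. Let $r\le q\le s$, $y\in[0,\tau]$, $z\ge1$ and $\varepsilon=K\big(\omega_{r:s}+\sqrt{z/|O_{r:s}|}\big)$. Given $X_1,\dots,X_n$, each of the events
\[
\Rlo{r:s}(y)<F_{\xi_q}(y)-\varepsilon,\qquad \Rup{r:s}(y)>F_{\xi_q}(y)+\varepsilon
\]
has probability at most $2e^{-z}$.
\end{proposition}
\noindent\emph{Proof.} See Appendix~\ref{a:records}.
\medskip

To see the idea, fix an endpoint and add observations one at a time. We show, roughly, that the Kaplan--Meier estimator stays on a prescribed side of its target for $k$ steps with probability at least of order $k^{-3/4}$. Since the exponent is less than one, a second moment argument finds an endpoint where this happens. The censoring may be irregular because the Gaussian limit of the growing-sample estimator is always a rescaled, time-changed Brownian motion. This is an instance of the independent increments property of efficient estimators, known from group sequential analysis \citep{JT,STR}.

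Combining the two propositions gives the following bound.

\begin{theorem}[Finite-sample bound]\label{th:finite}
Assume Conditions~\ref{c:indep} and~\ref{c:pos}. For $z\ge1$, put
\[
\varepsilon_{r:s}=\omega_{r:s}+\sqrt{\frac{z+\log n}{|O_{r:s}|}},\qquad
\varepsilon_r^+=\min_{s\ge r}\varepsilon_{r:s},\qquad
\varepsilon_s^-=\min_{r\le s}\varepsilon_{r:s}.
\]
There is a constant $K=K(\eta)$ such that, given $X_1,\dots,X_n$, with probability at least $1-e^{-z}$,
\[
\min_{r\le i}\{F_{\xi_r}(y)-K\varepsilon_r^+\}\le\hat F_{\xi_i}(y)\le\max_{s\ge i}\{F_{\xi_s}(y)+K\varepsilon_s^-\}
\]
for all $i\in[1:m]$ and $y\in[0,\tau]$. Under Condition~\ref{c:order}, this implies
\begin{equation}\label{eq:finite}
-K\max_{r\le i}\varepsilon_r^+\le\hat F_{\xi_i}(y)-F_{\xi_i}(y)\le K\max_{s\ge i}\varepsilon_s^-.
\end{equation}
\end{theorem}
\noindent\emph{Proof.} See Appendix~\ref{a:main}.
\medskip

The censoring enters only through $\eta$, and the design is unrestricted. For a covariate with finite support, for example, the choice $r=s$ bounds the error by a constant times $\sqrt{\log(n)/n}$, with probability tending to one.

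\subsection{The adaptive rate}
For continuous covariates we add the two conditions that BHHZ adopt from \citet{MD}. Let $\rho_n=\log(n)/n$.

\begin{condition}[Regularity of $F_x$]\label{c:holder}
For some $\alpha\in(0,1]$ and $K_1>0$, we have $\|F_u-F_v\|\le K_1|u-v|^\alpha$ for all $u,v\in\mathbf I$.
\end{condition}

\begin{condition}[Dense covariates]\label{c:dense}
For some $K_2,K_3>0$, the following event $\Omega_n$ has probability tending to one: every interval in $\mathbf I$ of length $\delta\ge\delta_n:=K_3\rho_n^{1/(1+2\alpha)}$ contains at least $K_2n\delta$ of the $X_i$.
\end{condition}

\begin{theorem}[Uniform consistency]\label{th:rate}
Assume Conditions~\ref{c:indep}--\ref{c:dense}. Let $\hat F_x$ be the estimator of Definition~\ref{def:sidr}, and let $\mathbf I_n=\{x:[x-\delta_n,x+\delta_n]\subseteq\mathbf I\}$. There is a constant $K=K(\eta)$ such that, for all $n\ge2$,
\[
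\pr\Big(\sup_{x\in\mathbf I_n}\|\hat F_x-F_x\|>K\big\{K_1K_3^\alpha+(K_2K_3)^{-1/2}\big\}\rho_n^{\alpha/(1+2\alpha)}\Big)\le\pr(\Omega_n^c)+n^{-2}.
\]
\end{theorem}
\noindent\emph{Proof.} See Appendix~\ref{a:main}.
\medskip

This strengthens Theorem~4 of BHHZ in two main respects. The estimator uses no knowledge of $\alpha$, $K_2$ or $K_3$, so a single procedure attains the rate over the whole range of $\alpha$. Moreover, the law of $C$ given $X=x$ may depend on $x$ in any measurable way compatible with Condition~\ref{c:pos}. In BHHZ it must be H\"older with some exponent $\alpha'$, and their rate is governed by $\min(\alpha,\alpha')$. The excluded boundary region is also narrower, of width $\delta_n$ instead of $4\delta_n$.

\subsection{Sharpness of the rate and the conditions}
The logarithm in Theorem~\ref{th:rate} is unavoidable for any estimator, even without censoring. This follows from the classical argument for supremum-norm lower bounds \citep{Stone,Tsy}, once the alternatives are chosen to be monotone.

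\begin{proposition}[Minimax lower bound]\label{prop:lower}
Fix $\alpha,K_1,\tau,\eta$, and let $\mathcal M$ consist of all models satisfying Conditions~\ref{c:indep}--\ref{c:holder} in which $X$ is uniform on $[0,1]$. For some $c>0$ and all large $n$, every estimator $\check F$ satisfies
\[
\sup_{\pr\in\mathcal M}\pr\Big(\sup_{1/4\le x\le3/4}\|\check F_x-F_x\|\ge c\rho_n^{\alpha/(1+2\alpha)}\Big)\ge\frac12.
\]
\end{proposition}
\noindent\emph{Proof.} See Appendix~\ref{a:sharp}.
\medskip

Like Theorem~4 of BHHZ, Theorem~\ref{th:rate} requires regularity of $F_x$ on the entire range of $X$. For uncensored IDR, regularity on a subinterval gives the rate on that subinterval \citep{MD}. The corresponding statement for S-IDR is false.

\begin{proposition}[Local regularity is insufficient]\label{prop:local}
Let $X$ be uniform on $(0,2)$. Given $X=x$, let $Y$ and $C$ be independent, with $Y$ uniform on $\{\max(x,1),3\}$. Let $C=\infty$ for $x\le1$, and let $C$ be uniform on $\{x,\infty\}$ for $x>1$. Then Conditions~\ref{c:indep}--\ref{c:pos} hold with $\tau=2$ and $\eta=1/4$, and both conditional laws are constant in $x\in(0,1]$. Nevertheless, $F_x(2)=1/2$ for all $x$, while
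\[
\pr\big(\hat F_x(2)\ge0.503\text{ for all }x\in(0,1]\big)\longrightarrow1.
\]
\end{proposition}
\noindent\emph{Proof.} See Appendix~\ref{a:sharp}.

\section{Discussion}\label{s:discussion}
Clamping alone is enough to give S-IDR the optimal uniform rate under stochastic order. Neither bucketing nor smooth censoring is needed. Some control of $F_x$ across the whole covariate range is needed, because bias that arises in one region can spread to another.

Three questions remain. Our constant $K(\eta)$ comes partly from a compactness argument, and a useful explicit value would be needed to turn Theorem~\ref{th:finite} into confidence bands. The proof controls S-IDR without controlling each individual value $\RKM{r:s}(y)$, and it gives no limit distribution for either. Finally, records rely on a total order, so the version of S-IDR for partially ordered covariates is not covered.

\appendix

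\section{Record bounds: Proof of Proposition~\ref{prop:sandwich}}\label{a:sandwich}
Fix $y$ and suppress it. We first show by induction on $s-r$ that
\begin{equation}\label{eq:endpoint}
\min_{r\le a\le s}\KM{a:s}\le\RKM{r:s}\le\max_{r\le b\le s}\KM{r:b}.
\end{equation}
The case $r=s$ is clear. Every $P\in\mathcal P_{r:s}$ has a last piece $[a:s]$ with $a>r$. The upper clamping bound is therefore at least $\min_{r<a\le s}\RKM{a:s}$, which is at least $\min_{r<a\le s}\KM{a:s}$ by induction. Since $\RKM{r:s}$ is at least the smaller of this clamping bound and $\KM{r:s}$, the first inequality follows. The second follows in the same way from the first piece of each partition.

Now let $t=\min_{r\le i}\Rlo{r:s(r)}$ and fix $r_0\le i$. Whenever $r_j\le i$, \eqref{eq:endpoint} gives an index $b_j\ge r_j$ with $\RKM{r_j:b_j}\ge t$. Put $r_{j+1}=b_j+1$, and stop at the first $j$ with $b_j\ge i$. By \eqref{eq:cmv}, $\RKM{r_0:b_j}\ge t$. As $r_0\le i$ was arbitrary, $\hat F_{\xi_i}\ge t$. For the upper bound, start from any $s_0\ge i$, move to the left in the same manner, and use \eqref{eq:maxmin}. \qed

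\section{Existence of records: Proof of Proposition~\ref{prop:records}}\label{a:records}
After some preliminaries, the proof has four steps. We linearise the Kaplan--Meier estimator (Lemma~\ref{lem:linear}) and keep the linear term positive across one block of observations (Lemma~\ref{lem:block}). Iterating gives a persistence estimate (Lemma~\ref{lem:persist}), which we then use to find a record.

\subsection{Setting and preliminaries}\label{aa:setting}
Let $Y_1,C_1,Y_2,C_2,\dots$ be independent, with $Y_i\sim F_i$ and $\pr(T_i>\tau)\ge\eta$. A finite sample can be extended to such a sequence by appending independent copies of one of its pairs. Let $F$ be a CDF on $[0,\infty)$ with $F(\tau)\le1-\eta$, and assume $\|F_i-F\|\le\omega$ for all $i$. Fix $y\in[0,\tau]$ and a sign $\sigma\in\{-1,1\}$, and put $p=F(y)$.

The letters $c,K$ denote positive constants that depend only on $\eta$ and may change from line to line; $K_q$ may also depend on $q$. A \emph{block} is an index set $(a,b]=\{a+1,\dots,b\}$. Observation $i$ is a \emph{failure} if $T_i\le y$ and $\Delta_i=1$, and a \emph{survivor} if $T_i>y$.

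\begin{lemma}\label{lem:elem}
If a sample $I$ of size $k$ contains $d$ failures and $v$ survivors, then, with $0/0=0$,
\begin{equation}\label{eq:elem}
\frac dk\le\KM{I}(y)\le\frac d{d+v}\le1-\frac vk.
\end{equation}
Adding a failure cannot decrease $\KM{I}(y)$, and adding a survivor cannot increase it.
\end{lemma}
\begin{proof}
At the $j$th failure time, let $n_j$ observations be at risk and let $d_j$ fail. Then $v+\sum_{i\ge j}d_i\le n_j\le k-\sum_{i<j}d_i$. Inserting either bound into $\prod_j(1-d_j/n_j)$ gives a telescoping product, and \eqref{eq:elem} follows. Adding a survivor increases every $n_j$.

Now add a failure at time $u$. If no old observation is at risk at $u$, the new estimate is $1$. Otherwise, list the failure times of the new sample up to $u$ as $u_1<\dots<u_l=u$, and let $n_j,d_j$ be the old counts at these times. With $f(x)=1+1/x$, the value $1-\KM{I}(y)$ is multiplied by
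\[
\frac1{f(n_l)}\prod_{j<l}\frac{f(n_j-d_j)}{f(n_j)}\le\frac1{f(n_1)}<1,
\]
because $n_j-d_j\ge n_{j+1}\ge1$.
\end{proof}

Put $S_i=1-F_i$, $\Lambda_i(u)=\int_{[0,u]}\dd F_i(v)/S_i(v-)$ and $g_i(u)=\pr(C_i\ge u)$, and define $S,\Lambda$ likewise from $F$. On $[0,\tau]$ we have $S,S_i,g_i\ge\eta$. In particular, $p\le\Lambda(y)\le p/\eta$, and similarly for $\Lambda_i$.

Let $\|f\|_{\mathrm v}$ be $\|f\|$ plus the total variation of $f$ on $[0,\tau]$. This norm is submultiplicative. If $H$ is the distribution function of a finite signed measure on $[0,\tau]$, then
\begin{equation}\label{eq:parts}
\Big|\int_{[0,u]}f\dd H\Big|\le2\|f\|_{\mathrm v}\sup_{v\le u}|H(v)|.
\end{equation}
Indeed, $f-f(0)$ is a difference of two monotone functions, each of which is a mixture of indicators of intervals. Writing $\dd(\Lambda_i-\Lambda)=\{S_i(\cdot-)^{-1}-S(\cdot-)^{-1}\}\dd F_i+S(\cdot-)^{-1}\dd(F_i-F)$, we obtain
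\begin{equation}\label{eq:hazard}
\|\Lambda_i-\Lambda\|\le K\omega.
\end{equation}

Define
\[
J_i(u)=\ind{T_i\ge u},\qquad M_i(u)=\ind{T_i\le u,\,\Delta_i=1}-\int_{[0,u]}J_i\dd\Lambda_i.
\]
Let $J_I,M_I$ be the sums over $i\in I$, and put $M_I[\phi]=\int_{[0,y]}\phi\dd M_I$. We use the following standard facts, which hold for distributions with atoms \citep{Gill}. The $M_i$ are centred martingales in $u$ for the filtration of the censored observations. For bounded deterministic $\phi,\psi$,
\begin{equation}\label{eq:cov}
\E\big(M_i[\phi]M_i[\psi]\big)=\int_{[0,y]}\phi\psi g_iS_i\dd\Lambda_i.
\end{equation}
If $u\le\tau$ and $J_I(u)>0$, Duhamel's identity gives
\begin{equation}\label{eq:duhamel}
\KM{I}(u)-F(u)=S(u)\int_{[0,u]}\frac{1-\KM{I}(v-)}{S(v)J_I(v)}\Big\{\mathrm dM_I(v)+\sum_{i\in I}J_i(v)\dd(\Lambda_i-\Lambda)(v)\Big\}.
\end{equation}

Put $D_I=\|M_I\|+\|J_I-\E J_I\|$ and $M_I^*=\sup_{u\le y}|M_I(u)|$. For a block $I$ of size $k$ and $q\ge2$, with maxima over sub-blocks,
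\begin{align}
\big\|\max_{I'\subseteq I}D_{I'}\big\|_{L^q}&\le K_q\sqrt k,\label{eq:m1}\\
\big\|\max_{I'\subseteq I}M^*_{I'}\big\|_{L^q}&\le K_q\sqrt{pk}\qquad\text{if }\omega\le p\text{ and }pk\ge1.\label{eq:m2}
\end{align}
To verify these bounds, note that norms of partial sums of independent centred terms form a submartingale. Doob's inequality and the triangle inequality thus reduce both to $I'=I$. For $M_I$, apply Doob's inequality in $u$, and then Rosenthal's inequality, using $\|M_i\|\le K$ and $\E M_i(u)^2\le F_i(u)$. For $J_I$, symmetrise and sort the $T_i$, which leaves the maximum of a simple random walk.

\subsection{Linearisation}
Let $\Phi$ be the class of non-decreasing functions from $[0,\tau]$ to $[1,\eta^{-2}]$. By \eqref{eq:parts},
\[
\|M_I\|_\Phi:=\sup_{\phi\in\Phi}|M_I[\phi]|\le KM_I^*.
\]
Define $\bar g_k=k^{-1}\sum_{i\le k}g_i$ and $\phi_k=1/(S\bar g_k)\in\Phi$. Since the $g_i$ are monotone and bounded, $\|\bar g_{j'}-\bar g_j\|_{\mathrm v}\le K(j'-j)/j'$ for $j\le j'$. Hence
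\begin{equation}\label{eq:philip}
\|\phi_{j'}-\phi_j\|_{\mathrm v}\le K(j'-j)/j'.
\end{equation}

\begin{lemma}\label{lem:linear}
\textup{(i)} Every non-empty block $I$ satisfies $\|\KM{I}-F\|\le K(\omega+D_I/|I|)$.

\noindent\textup{(ii)} There is $K_*=K_*(\eta)$ such that, if $\omega\le p$, $pk\ge1$ and $0<\delta\le1$, then
\[
\pr\Big(\big|k\{\KM{(0,k]}(y)-p\}-S(y)M_{(0,k]}[\phi_k]\big|>K_*k\omega+\delta\sqrt{pk}\Big)\le K\delta^{-10}k^{-5}.
\]
\end{lemma}
\begin{proof}
Let $k=|I|$ and
\[
\hat\phi(v)=\frac{k\{1-\KM{I}(v-)\}}{S(v)\max\{J_I(v),\eta k/2\}}.
\]
This process is predictable. It is a product of bounded monotone functions, so $\|\hat\phi\|_{\mathrm v}\le K$. If $D_I\le\eta k/2$, then $J_I(\tau)\ge\eta k/2$, and \eqref{eq:parts}, \eqref{eq:hazard} and \eqref{eq:duhamel} give
\begin{equation}\label{eq:repr}
\Big|k\{\KM{I}(u)-F(u)\}-S(u)\int_{[0,u]}\hat\phi\dd M_I\Big|\le Kk\omega,\qquad u\le\tau.
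\end{equation}
Another use of \eqref{eq:parts} proves (i) in this case. If $D_I>\eta k/2$, then (i) is trivial.

For (ii), take $I=(0,k]$. We have $|\E J_I(v)/k-S(v-)\bar g_k(v)|\le\omega$. Together with (i), this yields $\|\hat\phi-\phi_k\|\le K(\omega+D_I/k)$, which is again trivial if $D_I>\eta k/2$. Let $Q$ be the optional quadratic variation of $M_I$ at $y$. The Burkholder--Davis--Gundy inequalities, the Cauchy--Schwarz inequality, \eqref{eq:m1} and \eqref{eq:m2} give
\begin{align*}
\big\|M_I[\hat\phi-\phi_k]\big\|_{L^{10}}
&\le K\big\|\,\|\hat\phi-\phi_k\|\,Q^{1/2}\big\|_{L^{10}}
\le K(\omega+k^{-1/2})\|M_I^*\|_{L^{20}}\\
&\le K(\omega+k^{-1/2})\sqrt{pk}\le Kk^{-1/2}\big(k\omega+\sqrt{pk}\big).
\end{align*}
So $|M_I[\hat\phi-\phi_k]|>k\omega+\delta\sqrt{pk}$ has probability at most $K\delta^{-10}k^{-5}$. Also, $\pr(D_I>\eta k/2)\le Kk^{-5}$ by \eqref{eq:m1}. Now apply \eqref{eq:repr}.
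\end{proof}

\subsection{Crossing one block}
For an integer $A\ge16$ and a number $\beta\ge2$, let $B_k$ be the event that
\begin{align}
\sigma M_{(k,j]}[\phi_j]&\ge-\beta\sqrt{pk}&&\text{for }k\le j\le Ak,\label{eq:Ba}\\
\sigma M_{(k,Ak]}[\phi_j]&\ge(\beta+2)\sqrt{pAk}&&\text{for }Ak\le j\le A^2k,\label{eq:Bb}\\
\|M_{(k,Ak]}\|_\Phi&\le A^{1/4}\sqrt{pAk}.\label{eq:Bc}
\end{align}
The $\phi_j$ are deterministic, so $B_k$ depends only on the observations in $(k,Ak]$.

\begin{lemma}\label{lem:block}
There are $A$, $\beta$ and $\kappa\ge2$, depending only on $\eta$, such that $pk\ge\kappa$ and $\omega\le p/\kappa$ imply
\[
\pr(B_k)\ge2A^{-3/4},\qquad\pr\big(\|M_{(0,k]}\|_\Phi\le A^{1/4}\sqrt{pk}\big)\ge1/2.
\]
\end{lemma}
\begin{proof}
In this proof $c$ and $K$ do not depend on $A$. By \eqref{eq:m2} with $q=4$, the second claim holds for large $A$, and \eqref{eq:Bc} fails with probability at most $K/A$.

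Fix $A\ge\max(16,2\eta^{-3})$. Consider any sequence of instances of the setting in Appendix~\ref{aa:setting}, with $\eta$ fixed, along which $pk\to\infty$ and $\omega/p\to0$. We show that, for a suitable $\beta=\beta(\eta)$, along a subsequence,
\begin{equation}\label{eq:goal}
\liminf\pr\big(\text{\eqref{eq:Ba} and \eqref{eq:Bb} hold}\big)\ge cA^{-1/2}.
\end{equation}
This suffices. Choose $A$ with $cA^{-1/2}-K/A\ge3A^{-3/4}$. If no $\kappa$ worked, a sequence of counterexamples would contradict \eqref{eq:goal}.

\medskip\noindent\textbf{Step 1: A Gaussian limit.}
For $t=j/k\in[1,A^2]$, put
\[
V_k(t)=\frac{\sigma M_{(k,j\wedge Ak]}[\phi_j]}{\sqrt{pk}},\qquad
Z_k(t)=\frac{\sigma M_{(0,k]}[\phi_j]}{\sqrt{pk}},\qquad
v_k(t)=\frac1p\int_{[0,y]}\phi_j\dd\Lambda,
\]
and interpolate linearly. The functions $v_k$ take values in $[1,\eta^{-3}]$ and are uniformly Lipschitz by \eqref{eq:philip}. For $j\le j'\le j+\delta k$, \eqref{eq:parts} and \eqref{eq:philip} bound the increments of $V_k$ and $Z_k$ between $j/k$ and $j'/k$ by
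\[
\frac K{\sqrt{pk}}\Big(M^*_{(j\wedge Ak,\,j'\wedge Ak]}+\delta\max_{I\subseteq(0,Ak]}M_I^*\Big).
\]
Cover $(k,Ak]$ by at most $KA/\delta$ overlapping blocks of size $2\lceil\delta k\rceil$, and use \eqref{eq:m2}. For fixed $\delta\in(0,1)$, the maximum of the last display over $j,j'$ eventually has fourth moment at most $K(A\delta+A^2\delta^4)$. Hence $(V_k,Z_k)$ is tight in the space of continuous functions.

Pass to a subsequence along which $v_k\to v$ uniformly and $(V_k,Z_k)\to(V,Z)$ weakly. Fourth moments are bounded, so covariances converge. The independent summands are bounded by $K/\sqrt{pk}$, so the limit is centred Gaussian by the central limit theorem. The processes $V$ and $Z$ are independent. By \eqref{eq:m2} and \eqref{eq:cov},
\begin{gather}
\E\sup_tZ(t)^2\le K,\qquad\E\sup_tV(t)^2\le KA,\label{eq:limmom}\\
c\{(t\wedge A)-1\}\le\Cov(V(t),V(t'))\le K\{(t\wedge A)-1\},\qquad t\le t'.\label{eq:limcov}
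\end{gather}

\noindent\textbf{Step 2: Independent increments.}
For $j\le j'$, \eqref{eq:parts}, \eqref{eq:hazard} and \eqref{eq:cov} give
\[
\Cov\big(M_{(0,j]}[\phi_j],M_{(0,j']}[\phi_{j'}]\big)
=j\int_{[0,y]}\phi_j\phi_{j'}\bar g_jS\dd\Lambda+O(j\omega)
=j\int_{[0,y]}\phi_{j'}\dd\Lambda+O(j\omega).
\]
The cancellation $\phi_j\bar g_jS=1$ holds whatever the censoring laws are. Thus $L=V+Z$ has covariance $tv(t')$ for $1\le t\le t'\le A$, and $L/v$ has covariance $a(t):=t/v(t)$. The function $a$ is continuous, with $\eta^3t\le a(t)\le t$. It is non-decreasing, since its increments are variances. So $L/v$ is distributed on $[1,A]$ as $W\circ a$ for a standard Brownian motion $W$. By the reflection principle, for $x\ge1$,
\begin{align*}
\pr(L\ge-1\text{ on }[1,A])&\ge\pr(W\ge-\eta^3\text{ on }[0,A])\ge cA^{-1/2},\\
\pr(L\ge-x\text{ on }[1,A])&\le\pr(W\ge-x\text{ on }[1,\eta^3A])\le KxA^{-1/2}.
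\end{align*}

\noindent\textbf{Step 3: Removing the first $k$ observations.}
Let $\pi(x)=\pr(V\ge-x\text{ on }[1,A])$ and $\zeta=1+\sup_t|Z(t)|$. By \eqref{eq:limmom}, $\pr(\zeta\le K)\ge1/2$. Independence and the upper bound of Step~2 then give $\pi(x)\le KxA^{-1/2}$ for $x\ge1$. Since $L\ge-1$ implies $V\ge-\zeta$, the lower bound of Step~2 gives
\[
cA^{-1/2}\le\E\pi(\zeta)\le\pi(\beta-1)+KA^{-1/2}\E\big(\zeta\ind{\zeta>\beta-1}\big)\le\pi(\beta-1)+\frac{KA^{-1/2}}{\beta-1}.
\]
Fix $\beta=\beta(\eta)$ so large that the last term is at most half the left-hand side. Then $\pi(\beta-1)\ge cA^{-1/2}$.

\medskip\noindent\textbf{Step 4: The final margin.}
For $t\in[A,A^2]$, Gaussian regression gives $V(t)=\gamma(t)V(A)+V'(t)$, with $V'$ independent of $V(A)$. By \eqref{eq:limcov}, $c\le\gamma\le K$ and $V(A)$ has variance at least $cA$. By \eqref{eq:limmom}, $\sup|V'|\le K\sqrt A$ with probability at least $1/2$. Requiring in addition that $V(A)$ exceed a large constant times $\sqrt A$, we obtain
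\[
\pr\big(V\ge(\beta+3)\sqrt A\text{ on }[A,A^2]\big)\ge c.
\]
By the inequality of \citet{Slep}, the probability that a centred Gaussian vector exceeds given thresholds is non-decreasing in the covariances when the variances are fixed. Since $V$ is continuous and has nonnegative covariances, we may compare it with independent copies of its restrictions to $[1,A]$ and $[A,A^2]$. This gives
\[
\pr\big(V\ge-(\beta-1)\text{ on }[1,A],\ V\ge(\beta+3)\sqrt A\text{ on }[A,A^2]\big)\ge cA^{-1/2}.
\]
The portmanteau theorem now yields \eqref{eq:goal}.
\end{proof}

\subsection{Persistence}
From now on $A$ and $\beta$ are fixed, and $c,K$ may depend on them. Let $\mathcal E_j$ be the exceptional event of Lemma~\ref{lem:linear}(ii) for sample size $j$ and $\delta=\eta/\sqrt A$. Enlarge $\kappa$ so that $\kappa\ge2K_*$ and so that, whenever $\omega\le p$ and $pk\ge\kappa$,
\begin{equation}\label{eq:errors}
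\sum_{j\ge k}\pr(\mathcal E_j)\le Kk^{-4}\le\tfrac12A^{-3/4}k^{-2}.
\end{equation}
Let $\mathcal F_k$ be generated by the first $k$ observations, and put
\[
\Gamma_j=\big\{\sigma(\KM{(0,j]}(y)-p)\ge-K_*\omega\big\}.
\]
The integer $w$ below will be the size of a group of tied covariates.

\begin{lemma}\label{lem:persist}
Suppose that $p>0$ and $\omega\le p/\kappa$. For every integer $w\ge1$, there is a decreasing sequence of events $E_k\in\mathcal F_k$, $k\ge w$, such that
\begin{itemize}
\item[\textup{(i)}] $E_k\subseteq\Gamma_w\cap\dots\cap\Gamma_k$;
\item[\textup{(ii)}] $\pr(E_l)\ge c(k/l)^{3/4}\,\pr(E_k)$ for $w\le k\le l$;
\item[\textup{(iii)}] $\pr(E_l)\ge cw/l$ for $l\ge\max(w,1/p)$.
\end{itemize}
\end{lemma}
\begin{proof}
Given (ii), property (iii) follows from
\begin{equation}\label{eq:start}
\pr\big(E_{\max(w,\lceil1/p\rceil)}\big)\ge c\min(1,pw).
\end{equation}
We first explain how to continue from a suitable initial event, and then construct that event.

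\medskip\noindent\textbf{Continuation.}
Call the sample \emph{ready at $k$} if
\begin{equation}\label{eq:ready}
\inf_{\phi\in\Phi}\sigma M_{(0,k]}[\phi]\ge-2A^{1/4}\sqrt{pk},\qquad
\min_{k\le j\le Ak}\sigma M_{(0,k]}[\phi_j]\ge(\beta+1)\sqrt{pk}.
\end{equation}
Since $2A^{1/4}\le\sqrt A$, the first inequality and $B_k$ imply readiness at $Ak$. The second inequality and $B_k$ imply $\sigma M_{(0,j]}[\phi_j]\ge\sqrt{pj/A}$ for $k\le j\le Ak$; for $j=k$, the event $B_k$ is not needed. As $S(y)\ge\eta$, the event $\Gamma_j$ then occurs unless $\mathcal E_j$ does.

Suppose that $pk_0\ge\kappa$, and that the sample is ready at $k_0$ on an event $E\in\mathcal F_{k_0}$ with $\pr(E)\ge k_0^{-2}$. Put $k_i=A^ik_0$ and
\begin{equation}\label{eq:Ek}
E_k=E\cap\bigcap_{i\ge0:\,k_{i+1}\le k}B_{k_i}\cap\bigcap_{j=k_0}^k\Gamma_j,\qquad k\ge k_0.
\end{equation}
Write $\pi_i=\pr(E_{k_i})$. By \eqref{eq:errors}, $\pi_0\ge\pr(E)/2$. Since $B_{k_i}$ is independent of $\mathcal F_{k_i}$, Lemma~\ref{lem:block} and \eqref{eq:errors} give
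\[
\pi_{i+1}\ge2A^{-3/4}\pi_i-\tfrac12A^{-3/4}k_i^{-2}.
\]
By induction, $\pi_i\ge k_i^{-2}/2$ and $\pi_{i+1}\ge A^{-3/4}\pi_i$. Rounding $k$ down and $l$ up to the sequence $(k_i)$ proves the inequality in (ii) for $k_0\le k\le l$. When $w<k_0$, it extends to all $k\ge w$ provided that the earlier events satisfy
\begin{equation}\label{eq:early}
\pr(E_w)\le K\,\pr(E_{k_0}).
\end{equation}

\noindent\textbf{Case 1: $pw\ge2A\kappa$.}
Take $k=\lfloor w/A\rfloor$, so that $pk\ge\kappa$ and $k_0:=Ak\in[w/2,w]$. Let
\[
E=B_k\cap\big\{\|M_{(0,k]}\|_\Phi\le A^{1/4}\sqrt{pk}\big\}.
\]
On $E$ the sample is ready at $k_0$, and $\pr(E)\ge A^{-3/4}\ge k_0^{-2}$. The events \eqref{eq:Ek} satisfy (i) and (ii). They also satisfy $\pr(E_w)\ge c$, which is \eqref{eq:start}.

\medskip\noindent\textbf{Case 2: $pw<2A\kappa$ and $p\le p_0$.}
The constant $p_0=p_0(\eta)\le1/4$ is chosen below, and the other constants in this case do not depend on it. Put $\kappa'=\max\{2A\kappa,16(\beta+1)^2/\eta^2\}$ and $k_0=\lceil\kappa'/p\rceil>w$. Each observation is a failure with probability between $\eta p/2$ and $2p$, and $p/2\le\Lambda_i(y)\le2p/\eta$.

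If $\sigma=-1$, let $E$ be the event that $(0,k_0]$ contains no failure and at least $\eta k_0/2$ survivors. The first requirement has probability at least $(1-2p)^{k_0}\ge c$. Given it, the proportion of survivors has mean at least $\eta$, so the second has probability at least $\eta/2$. Thus $\pr(E)\ge c$. On $E$, we have $\KM{(0,j]}(y)=0$ for $j\le k_0$, and
\[
-M_{(0,k_0]}[\phi]\ge\eta pk_0/4\ge(\beta+1)\sqrt{pk_0},\qquad\phi\in\Phi.
\]

If $\sigma=1$, put $h=\lfloor1/(2p)\rfloor$ and $d=\lceil2\eta^{-3}(\kappa'+1)+(\beta+1)\sqrt{\kappa'+1}\,\rceil$. Require $p_0\le1/(2d)$, so that $h\ge d$. Let $E$ be the event that $(0,w\wedge h]$ contains a failure and $(h,2h]$ contains at least $d$ failures. Each of $d$ disjoint sub-blocks of $(h,2h]$ of size $\lfloor h/d\rfloor$ contains a failure with probability at least $c$. Hence $\pr(E)\ge c\min(1,pw)$. On $E$,
\[
M_{(0,k_0]}[\phi]\ge d-2\eta^{-3}pk_0\ge(\beta+1)\sqrt{pk_0},\qquad\phi\in\Phi.
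\]
Moreover, \eqref{eq:elem} gives $\KM{(0,j]}(y)\ge1/j\ge p$ for $w\le j\le2h$, and $\KM{(0,j]}(y)\ge d/k_0\ge p$ for $2h\le j\le k_0$.

For either sign, $E$ therefore implies readiness at $k_0$ and $\Gamma_w\cap\dots\cap\Gamma_{k_0}$. Choose $p_0$ so small that $\pr(E)\ge cp\ge p^2\ge k_0^{-2}$. Define $E_k$ by \eqref{eq:Ek} for $k\ge k_0$, and as $\Gamma_w\cap\dots\cap\Gamma_k$ for $w\le k<k_0$. Then (i) and \eqref{eq:start} hold, and \eqref{eq:early} is clear for $\sigma=-1$. For $\sigma=1$, we have $p-K_*\omega>0$, so $\Gamma_w$ requires a failure in $(0,w]$. Thus $\pr(E_w)\le\min(1,2pw)$, which gives \eqref{eq:early}.

\medskip\noindent\textbf{Case 3: $pw<2A\kappa$ and $p>p_0$.}
Put $w'=\lceil2A\kappa/p_0\rceil$, $h=\lceil w'/\min(\eta,p_0)\rceil$ and $k_0=h+w'$. These depend only on $\eta$, and $k_0\ge\max(w,\lceil1/p\rceil)$. Let $H_k$ be the event that the first $k\wedge h$ observations are all failures if $\sigma=1$, or all survivors if $\sigma=-1$. Then $\pr(H_k)\ge(\eta p_0/2)^h$.

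For $j\le k_0$, \eqref{eq:elem} shows that on $H_j$ we have $\KM{(0,j]}(y)\ge1-\eta\ge p$ if $\sigma=1$, and $\KM{(0,j]}(y)\le p_0<p$ if $\sigma=-1$. Apply Case~1, with $w'$ in place of $w$, to the observations $h+1,h+2,\dots$, and call the resulting events $E'_k$. Define $E_k=H_k$ for $k<k_0$ and $E_k=H_k\cap E'_{k-h}$ for $k\ge k_0$. Property (i) follows from the last assertion of Lemma~\ref{lem:elem}. By independence, (ii) holds for $k\ge k_0$, because $(k-h)/(l-h)\ge ck/l$ there. Finally, $\pr(E_{k_0})\ge c$, which gives \eqref{eq:start} and \eqref{eq:early}.
\end{proof}

\subsection{From persistence to records}
We now prove Proposition~\ref{prop:records}. Condition on the covariates. Number the $N=|O_{r:s}|$ observations of the window in increasing order of the covariate if $\sigma=1$, and in decreasing order if $\sigma=-1$. The setting of Appendix~\ref{aa:setting} applies with $F=F_{\xi_q}$ and $\omega=\omega_{r:s}$. Call $j$ a \emph{node} if $j\in\{0,N\}$ or if observations $j$ and $j+1$ have different covariates. With $a,b$ ranging over nodes,
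\[
\Theta:=\max_{b>0}\min_{a<b}\sigma\{\KM{(a,b]}(y)-p\}
\]
equals $\Rlo{r:s}(y)-p$ for $\sigma=1$, and $p-\Rup{r:s}(y)$ for $\sigma=-1$. We show that
\begin{equation}\label{eq:window}
\pr\big(\Theta<-K(\omega+\ell^{-1/2})\big)\le2e^{-cN/\ell}\qquad\text{for all integers }1\le\ell\le N/4.
\end{equation}
We may assume $c\le1/4$, and the proposition then follows with $\ell=\lfloor cN/z\rfloor$. If this integer is zero, then $z/N>c$ and the proposition is trivial.

\medskip\noindent\textbf{Step 1: Small probabilities.}
Suppose that $p\le\kappa(\omega+\ell^{-1/2})$. For $\sigma=1$, \eqref{eq:window} holds because $\Theta\ge-p$. For $\sigma=-1$, put $t=(p+\omega+\ell^{-1/2})/\eta$. It suffices to show that $\Theta\ge-t$ with the required probability, so we may assume $t\le1$. Give a survivor the score $t$, a failure the score $-1$, and any other observation the score $0$. Each score has mean at least $\ell^{-1/2}$. By Hoeffding's inequality, the total is positive with probability at least $1-e^{-N/(2\ell)}$. In that case let $b$ be the first node with a positive partial sum. For every node $a<b$, the block $(a,b]$ has positive total score, so $\KM{(a,b]}(y)\le t$ by \eqref{eq:elem}.

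In the remaining steps, $p>\kappa(\omega+\ell^{-1/2})$. Then Lemma~\ref{lem:persist} applies, and $\ell\ge1/p$.

\medskip\noindent\textbf{Step 2: Local records.}
Starting at $0$, form consecutive blocks, called \emph{cells}, by ending each at the first node at distance at least $2\ell$ from its start. Fewer than $2\ell$ observations are left over, so the cells have total length at least $N/2$. Call a node $b\ge\ell$ a \emph{local record} if
\[
\sigma\{\KM{(a,b]}(y)-p\}\ge-K_*\omega\qquad\text{for all nodes }a\in[b-\ell,b).
\]
Call a cell $(u,v]$ \emph{successful} if $[u+\ell,v]$ contains a local record. This depends only on the observations in the cell. We claim that it has probability at least some $c_0=c_0(\eta)>0$. The argument is a second moment count of exceptional times; compare the study of points of increase by \citet{Peres}.

Let $w_b$ be the distance from the node $b$ to the preceding node. If $w_b>\ell$ for some node $b\in[u+\ell,v]$, then $b$ is trivially a local record. In particular, this is so for $b=v$ when $v-u\ge3\ell$. We may therefore assume that $v-u<3\ell$ and that $w_b\le\ell$ for all nodes $b\in[u+\ell,v]$. The sums below run over these nodes, and $\ell\le\sum_bw_b\le3\ell$.

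Apply Lemma~\ref{lem:persist} with $w=w_b$ to the observations $b,b-1,\dots,b-\ell+1$, in this order. This gives events $E_{b,k}$, $w_b\le k\le\ell$, where $E_{b,k}$ depends only on $(b-k,b]$. On $E_{b,\ell}$ the node $b$ is a local record. Put
\[
\Xi=\sum_b\frac{w_b\mathbf 1_{E_{b,\ell}}}{\pr(E_{b,\ell})},\qquad\text{so that}\quad\E\Xi\ge\ell.
\]
For $b<b'$, let $k=\min(b'-b,\ell)\ge w_{b'}$. Independence and Lemma~\ref{lem:persist}(ii) give
\[
\pr(E_{b,\ell}\cap E_{b',\ell})\le\pr(E_{b,\ell})\pr(E_{b',k})\le K\Big(\frac\ell{b'-b}\Big)^{3/4}\pr(E_{b,\ell})\pr(E_{b',\ell}).
\]
Using Lemma~\ref{lem:persist}(iii) for the diagonal terms, we find
\[
\E\Xi^2\le K\ell\sum_bw_b+K\sum_bw_b\sum_{b'>b}w_{b'}\Big(\frac\ell{b'-b}\Big)^{3/4}
\le K\ell^2+K\ell\int_0^{3\ell}\Big(\frac\ell x\Big)^{3/4}\dd x\le K\ell^2.
\]
Hence $\pr(\Xi>0)\ge(\E\Xi)^2/\E\Xi^2\ge c_0$, as claimed.

Cells are independent, and those of length at least $3\ell$ always succeed. By Hoeffding's inequality, the successful cells have total length at least $c_0N/4$, except with probability at most $e^{-cN/\ell}$.

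\medskip\noindent\textbf{Step 3: Long blocks.}
For a cell $Q$, put $\zeta_Q=\max_{I\subseteq Q}D_I$. By \eqref{eq:m1}, $\E\sum_Q\zeta_Q\le K\sum_Q\sqrt{|Q|}\le KN/\sqrt\ell$. Changing one observation changes $\sum_Q\zeta_Q$ by at most $K$. The bounded differences inequality \citep{McD} therefore gives $\sum_Q\zeta_Q\le KN/\sqrt\ell$, except with probability at most $e^{-cN/\ell}$.

We now use the covering argument of the one-sided Hardy--Littlewood maximal inequality. Call a cell \emph{noisy} if it is the last cell in a run of consecutive cells with $\sum\zeta_Q>K'\ell^{-1/2}\sum|Q|$. Choosing such runs greedily from the right covers all noisy cells by disjoint runs. On the event just described, the noisy cells thus have total length at most $KN/K'$. This is less than $c_0N/4$ for a large $K'=K'(\eta)$.

So, with probability at least $1-2e^{-cN/\ell}$, some cell $(u,v]$ is successful and not noisy. Let $b\in[u+\ell,v]$ be a local record, taking $b=v$ if $v-u\ge3\ell$. Then $v-b<2\ell$. Let $a<b-\ell$ be a node. By the construction of the cells, $a$ is less than $2\ell$ from the start of the cell containing $a+1$. The cells meeting $(a,b]$ therefore have total length at most $(b-a)+4\ell\le5(b-a)$. As $D_I$ is subadditive in $I$ and $(u,v]$ is not noisy, $D_{(a,b]}\le5K'\ell^{-1/2}(b-a)$. Lemma~\ref{lem:linear}(i) gives
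\[
|\KM{(a,b]}(y)-p|\le K(\omega+\ell^{-1/2}).
\]
The nodes $a\in[b-\ell,b)$ are covered by the definition of a local record. This proves \eqref{eq:window}. \qed

\section{Uniform consistency: Proofs of Theorems~\ref{th:finite} and~\ref{th:rate}}\label{a:main}
\begin{proof}[Proof of Theorem~\ref{th:finite}]
Condition on the covariates, and let $s(r)$ and $r(s)$ attain the minima that define $\varepsilon_r^+$ and $\varepsilon_s^-$. We apply Proposition~\ref{prop:records} with $z'=z+\log(4n^2)\le3(z+\log n)$.

Fix $r$ and $j\in\{1,\dots,n\}$. As $y$ ranges over $\{y\in[0,\tau]:F_{\xi_r}(y)\ge j/n\}$, the events
\[
\{\Rlo{r:s(r)}(y)<j/n-K\varepsilon_r^+\}
\]
each have probability at most $2e^{-z'}$. They are nested, because $\Rlo{r:s(r)}$ is non-decreasing in $y$. Their union therefore obeys the same bound. Outside these $n$ unions,
\[
\Rlo{r:s(r)}(y)\ge F_{\xi_r}(y)-1/n-K\varepsilon_r^+\qquad\text{for all }y\in[0,\tau].
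\]
The same argument with the sets $\{y\in[0,\tau]:F_{\xi_s}(y)\le j/n\}$ gives $\Rup{r(s):s}(y)\le F_{\xi_s}(y)+1/n+K\varepsilon_s^-$. The total exceptional probability is at most $4n^2e^{-z'}=e^{-z}$. Since $1/n\le\varepsilon_{r:s}$ for all $r\le s$, Proposition~\ref{prop:sandwich} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
Take $z=2\log n$, and suppose that $\Omega_n$ occurs and \eqref{eq:finite} holds. If $O_{r:s}$ consists of the observations in a closed subinterval of $\mathbf I$ of length $\delta_n$, then
\[
\varepsilon_{r:s}\le e_n:=K_1\delta_n^\alpha+\sqrt{\frac{3\log n}{K_2n\delta_n}}
=\Big\{K_1K_3^\alpha+\sqrt{\frac3{K_2K_3}}\Big\}\rho_n^{\alpha/(1+2\alpha)}.
\]
Let $x\in\mathbf I_n$, and let $\xi_i$ be the smallest observed covariate in $[x,x+\delta_n]$. This interval shows that $\varepsilon_i^+\le e_n$. For $r<i$ we have $\xi_r<x$, so $[\xi_r,\xi_r+\delta_n]\subseteq\mathbf I$ and $\varepsilon_r^+\le e_n$. Hence, for $y\in[0,\tau]$,
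\[
\hat F_x(y)\ge\hat F_{\xi_i}(y)\ge F_{\xi_i}(y)-Ke_n\ge F_x(y)-(K+1)e_n.
\]
The upper bound follows in the same way from the largest observed covariate in $[x-\delta_n,x]$.
\end{proof}

\section{Sharpness: Proofs of Propositions~\ref{prop:lower} and~\ref{prop:local}}\label{a:sharp}
\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take $C=\infty$ and $Y\in\{0,\tau+1\}$, with $\pr(Y=0\mid X=x)=\theta(x)$. Let $h=\rho_n^{1/(1+2\alpha)}$, $M=\lfloor h^{-\alpha}/8\rfloor$ and $x_i=1/4+i/(4M)$. Consecutive points $x_i$ are at least $2h$ apart. For a small $b>0$ and $j=1,\dots,M$, define
\[
\theta_j(x)=1-\eta-bh^\alpha\sum_{i=1}^M\clamp\Big(\frac{x-x_i}h-\ind{i=j},\,0,\,1\Big).
\]
Each $\theta_j$ is non-increasing, with values in $[(1-\eta)/2,1-\eta]$ if $b$ is small. Over a distance $\delta\le h$ it changes by at most $bh^{\alpha-1}\delta\le b\delta^\alpha$. Over a distance $\delta\in(h,1]$ it changes by at most $bh^\alpha(4M\delta+2)\le3b\delta^\alpha$. These models therefore belong to $\mathcal M$ when $3b\le K_1$.

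For $j\ne j'$, the functions $\theta_j$ and $\theta_{j'}$ differ by $bh^\alpha$ at $x_j+h\in[1/4,3/4]$. They differ by at most $bh^\alpha$ everywhere, and agree outside a set of measure $4h$. The Kullback--Leibler divergence between the two laws of the sample is thus at most
\[
\frac{8b^2nh^{1+2\alpha}}{\eta(1-\eta)}=\frac{8b^2\log n}{\eta(1-\eta)}.
\]
Since $\log M\sim\alpha\log(n)/(1+2\alpha)$, this is at most $(\log M)/4$ for small fixed $b$ and large $n$. By Fano's inequality, every rule for identifying $j$ errs with probability at least $3/4-\log2/\log M\ge1/2$ under one of the models. An estimator with uniform error below $bh^\alpha/2$ identifies $j$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
The assertions about the model are immediate. Take $y=2$ and condition on the covariates. With probability tending to one, they are distinct and at least $2n/5$ of them exceed $1$. Number the observations in \emph{decreasing} order of the covariate. Each is a failure with probability $1/2$. An observation with covariate $x>1$ fails at time $x$ with probability $1/2$, and is censored at time $x$ with probability $1/4$.

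Fix a large integer $k_0$. Let $\nu$ be the first index that completes a run of $2k_0$ consecutive failures. Then $\nu\le n/15$ with probability tending to one. Given such a value of $\nu$, the later observations are independent and have their original laws.

Consider a block $I=(\nu,\nu+k]$ with $k_0\le k\le n-\nu$. Its first $2\lfloor k/6\rfloor$ members have covariates above $1$. Let $d$ count the failures in $I$, let $d'$ count the failures among its first $\lfloor k/6\rfloor$ members, and let $e'$ count the censored observations among the next $\lfloor k/6\rfloor$. Write $e(u)$ for the number of observations in $I$ censored strictly before time $u$. By the upper bound in \eqref{eq:elem}, applied just before $u$, a failure at time $u$ receives Kaplan--Meier mass
\[
\frac{1-\KM{I}(u-)}{J_I(u)}\ge\frac1{k-e(u)}\ge\frac1k+\frac{e(u)}{k^2}.
\]
All $e'$ censoring times precede all $d'$ failure times, so $\KM{I}(2)\ge d/k+d'e'/k^2$. The means of $d/k$, $d'/k$ and $e'/k$ tend to $1/2$, $1/12$ and $1/24$, and $1/2+1/288>0.503$. By Hoeffding's inequality and a union bound, $\KM{(\nu,\nu+k]}(2)\ge0.503$ for all such $k$, except with probability at most $Ke^{-ck_0}$.

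On this event, $\KM{(\nu-2k_0,j]}(2)\ge0.503$ for every $j>\nu-2k_0$. For $j\ge\nu+k_0$ this follows from the last assertion of Lemma~\ref{lem:elem}. For smaller $j$ it follows from \eqref{eq:elem}, since at least two thirds of the block are failures. In the original increasing order, we have found an index $b$ with $\xi_b>1$ and $\KM{a:b}(2)\ge0.503$ for all $a\le b$. Proposition~\ref{prop:sandwich} gives $\hat F_x(2)\ge\hat F_{\xi_b}(2)\ge0.503$ for all $x\le1$. Let $n\to\infty$ and then $k_0\to\infty$.
\end{proof}

\end{document}
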